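\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Holonomy groups and curves of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$,
$H$ an ample divisor and $E$ a vector bundle that is slope stable with
respect to $H$. Suppose that $E$ stays stable on a smooth curve $C$
through a point $x$. The theorem of Narasimhan and Seshadri \cite{NS}
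attaches to $E|_C$ a unitary representation on the fiber $E_x$. The
Zariski closure of its image is the {\it monodromy group} $M_x(E,C)$.
(If $\deg E|_C\neq 0$, one uses $\pi_1(C\setminus c)$ for a very general
point $c$; see \cite[Def.13]{BK}.)

Balaji and Koll\'ar \cite[Thms.1 and 20]{BK} proved that all these groups
lie in one reductive group, the {\it holonomy group} $H_x(E)$. They also
proved that $M_x(E,C)=H_x(E)$ if $C$ is a very general complete
intersection (CI) curve through $x$, cut out by divisors in
$|a_1H|,\dots,|a_{n-1}H|$ with $a_i\gg 1$. Their argument does not say
how large the {\it type} $(a_1,\dots,a_{n-1})$ has to be. We give a bound
that depends on $E$ only through its rank, and whose growth in the rank
is optimal up to a logarithm.

\begin{thm}\label{main.thm}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$,
$H$ an ample and base point free divisor and $E$ a stable vector bundle
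of rank $r\geq 2$. Assume that, for every $i$,
$$
a_i\ \geq\ 18\,\lceil \log_2 r\rceil\cdot
\Bigl\lceil \bigl(9\, n!\,(H^n)\, r\bigr)^{1/(n-1)}\Bigr\rceil .
$$
Let $C$ be a CI curve of type $(a_1,\dots,a_{n-1})$.
\begin{enumerate}
\item If $C$ is general, then $E|_C$ is stable.
\item If $C$ is very general, then $M_x(E,C)=H_x(E)$ for every $x\in C$.
\end{enumerate}
\end{thm}

The exponent $1/(n-1)$ cannot be lowered, in any dimension.

\begin{prop}\label{lower.prop}
For every $a\geq 1$ there is a stable vector bundle of rank
$r=\binom{a+n-1}{n-1}$ on $\PP^n$ that is not semistable on a general CI
curve if some $a_i\leq a$. For this bundle, (\ref{main.thm}.1) requires
$a_i\geq r^{1/(n-1)}$ for every $i$.
\end{prop}

Nearly all of the bound in (\ref{main.thm}) is spent on stability. The
step from stability to the full holonomy group does not involve the
rank, and here the result is sharp.

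\begin{thm}\label{double.thm}
Let $S$ be a smooth complex projective surface, $H$ an ample and base
point free divisor and $E$ a vector bundle that is stable on a general
member of $|H|$. If $m\geq 2$ and $C\in |mH|$ is very general, then
$E|_C$ is stable and $M_x(E,C)=H_x(E)$ for every $x\in C$.
\end{thm}

\begin{rem}
(1) By \cite[Thm.20]{BK}, the equality in (\ref{main.thm}.2) implies that
all stable summands of all the bundles
$E^{\otimes i}\otimes (E^*)^{\otimes j}$ stay stable on $C$, whatever
their ranks.

(2) A factor of order $\log r$ separates (\ref{main.thm}) from
(\ref{lower.prop}). We expect it to be superfluous, but our proof does
not remove it. The constants have not been optimized.

(3) The curve in (\ref{main.thm}) is not required to pass through a point
fixed in advance. With that requirement there is no bound in terms of
the rank; see (\ref{point.exmp}).

(4) The conclusion of (\ref{double.thm}) can fail for $m=1$; see
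(\ref{cubic.exmp}).
\end{rem}

\begin{say}[Comparison with earlier bounds]
The restriction theorem of Mehta and Ramanathan \cite{MR} was made
effective by Bogomolov \cite{Bog} and Langer \cite{Lan}, with bounds that
grow with the discriminant of $E$. Balaji and Parameswaran \cite{BP} gave
a bound of this kind for the holonomy group. These results concern all
smooth curves of a given degree, while ours concern general ones.

The basic bound that involves only the rank is due to Flenner \cite{Fle}.
It gives semistability for equal $a_i$ of order $r^{2/(n-1)}$. For fixed
$(X,H)$ and large $r$, Theorem \ref{main.thm} gives stability and the
holonomy group at about the square root of Flenner's degree.

The closest earlier work is \cite{BK2}, which treats surfaces. It shows
that semistability on a general member of $|H|$ gives stability in $|mH|$
for $m\geq \frac12r^2+4$, and that polystability on a general member of
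$|H|$ gives the holonomy group for $m\geq 2r^2+3$. Combined with
Flenner's theorem, this yields a bound of order $r^6$, where
(\ref{main.thm}) has $r\log r$. For stable restrictions,
(\ref{double.thm}) replaces $2r^2+3$ by $2$. Questions 4 and 16 of
\cite{BK2} ask whether $m\geq 4$ is enough for every stable bundle when
$H$ is very ample. By (\ref{lower.prop}) it is not.
\end{say}

\begin{say}[Method]
As in the theorems of Grauert--M\"ulich and Flenner
(see \cite[Secs.3.1 and 7.1]{HL}), we use the second fundamental form of
a family of subbundles and the divisibility of degrees on a generic
curve. In Section 1 we add the observation that the second fundamental
forms commute. It implies that, in some degree $b$ of order
$r^{1/(n-1)}$, the bundle $E$ is very close to being semistable. In
Sections 2 and 3 we show that attaching a curve of degree $b$ halves the
remaining instability. This is the source of the logarithm. Degeneration
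to reducible curves goes back to \cite{MR}, and gluing along triangles of
curves is taken from \cite{BK2}. Section 4 passes from stability to
holonomy, and Section 5 contains the examples.
\end{say}

\section{Generic curves}

\begin{say}[Notation]\label{notation}
The following is fixed in Sections 1--3. Choose a finite morphism
$X\to\PP^n$ such that $\OO(1)$ pulls back to $\OO_X(H)$. Let $R_m$ be the
space of forms of degree $m$ on $\PP^n$, and put
$$
T_m:=\ker\bigl(R_m\otimes\OO\to\OO(m)\bigr).
$$
We use the same symbol for all pull-backs of $T_m$. Fix $r\geq 2$ and set
$$
h:=(H^n),\qquad b:=\bigl\lceil (9\,n!\,hr)^{1/(n-1)}\bigr\rceil,\qquad
\gamma:=\frac1{8r},\qquad \lambda:=\lceil\log_2r\rceil.
$$

A form is {\it generic} over a field if its coefficients are
algebraically independent over that field. Take independent generic
forms over $\CC$ of degrees $d_1,\dots,d_{n-2}\geq 2b$. Let $k$ be the
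field generated by their coefficients and $S\subset X_k$ the smooth
surface that they define. A field $k'$ is {\it admissible} if it is a
finitely generated, purely transcendental extension of $k$. The
{\it generic curve of degree $m$ over $k'$} is
$C=(f=0)\subset S_{k'(f)}$, where $f$ is a form of degree $m$ that is
generic over $k'$. We also allow further purely transcendental extensions
of its base field.

Such a curve is a localization of the variety that parametrizes a point
of $X$, forms vanishing at that point, and the remaining variables. This
variety is a vector bundle over $X$. So every line bundle on $C$ comes
from $X$, and its degree is divisible by $m\,d_1\cdots d_{n-2}$.

In Sections 1--3, $\deg$ on $C$ denotes the usual degree {\it divided by}
$m\,d_1\cdots d_{n-2}$. For a sheaf $W$ on $S_{k'}$ we put
$\deg W:=(c_1(W)\cdot H)/(d_1\cdots d_{n-2})$, which equals $\deg W|_C$.
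Thus $\deg\OO(1)=h$, and
$$
\mbox{\it degrees on $S_{k'}$ and on generic curves are integers.}
\eqno{(\ref{notation}.1)}
$$
Slopes are formed with these degrees, and stable means geometrically
stable. We use that Harder--Narasimhan filtrations commute with field
extensions and finite pull-backs, and that $\mu_{\min}$ is additive in
tensor products \cite[Chaps.1 and 3]{HL}. A subspace of the generic fiber
of a torsion free sheaf is identified with the saturated subsheaf that it
defines.
\end{say}

\begin{say}[Second fundamental forms]\label{sff}
Let $Z\subset S_{k'}\times R_m$ be the universal curve. It is the total
space of $T_m$, so its relative tangent bundle over $S_{k'}$ is $T_m$.
The generic curve $C$ is the generic fiber of $Z\to R_m$. In particular
$C\to S_{k'}$ is flat. Its image consists of the points that are not
closed, so torsion free sheaves restrict to vector bundles on $C$.

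Let $W$ be torsion free on $S_{k'}$ and $F\subset W|_C$ a subbundle.
Differentiating along the fibers of $Z\to S_{k'}$ gives an $\OO_C$-linear
map
$$
\theta:T_m\otimes F\to (W|_C)/F.
$$
If $\theta=0$, then $F$ is the restriction of a saturated subsheaf of
$W$. Indeed, a basis of the generic fiber of $F$ in reduced echelon form
is then killed by all derivations over $k'(S)$, so it is defined over
$k'(S)$.

This paragraph applies to any smooth projective surface in characteristic
$0$ with a finite map to a projective space.
\end{say}

The next estimate is proved by the usual count of sections for kernel
bundles; compare \cite{But}.

\begin{lem}\label{kernel.lem}
If $C$ is a generic curve of degree $m$ with $b\leq m<2b$, then
$\mu_{\min}(T_m|_C)\geq-\gamma$.
\end{lem}

Proof. The curve $C$ is a cover of degree $h$ of a generic CI curve
$\bar C\subset\PP^n$. Let $Q$ be the last Harder--Narasimhan quotient of
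$T_m|_{\bar C}$ and $q$ its rank. As in (\ref{notation}),
$\det Q\cong\OO(-t)$ for an integer $t$. We have to show that
$q\geq 8hrt$, and we may assume that $t\geq 1$.

Pushing out the sequence that defines $T_m$ gives an extension
$$
0\to Q\to G\to\OO_{\bar C}(m)\to 0,
$$
where $G$ is a quotient of $R_m\otimes\OO$. Hence $t\leq m$. Put
$N:=\binom{m+n}{n}$, so that $N\geq m^n/n!\geq 9hrm$. Since all $d_i>m$,
the image of $R_m$ in $H^0(\bar C,\OO(m))$ has dimension $N-1$. Thus
$h^0(G)\geq N-1$.

On the other hand, $q$ general sections of $G$ span a trivial subbundle
with quotient $\OO(m-t)$. The curve $\bar C$ is projectively normal and
$j\mapsto\binom{j+n}{n}$ is convex, so
$$
N-1\ \leq\ q+\binom{m-t+n}{n}\ \leq\ q+N-\frac tm(N-1).
$$
Therefore $q\geq t(N-1-m)/m\geq 8hrt$. \qed
\medskip

The Grauert--M\"ulich theorem now bounds each gap between consecutive
Harder--Narasimhan slopes by $\gamma$. We need a bound of the same size
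for the sum of the gaps.

\begin{prop}\label{gm.prop}
Let $k'$ be admissible and $W$ a semistable torsion free sheaf of rank
$\leq r$ on $S_{k'}$. Let $C$ be the generic curve of degree $m$ over
$k'$, where $b\leq m<2b$. Then
$$
\mu_{\max}(W|_C)\leq\mu(W)+2\gamma.
$$
\end{prop}

Proof. Write $T:=T_m|_C$. Let $F^0\subset W|_C$ be the maximal
destabilizing subbundle, and let $F^{j+1}$ be the subbundle generically
spanned by $F^j$ and its derivatives along $T$. By (\ref{sff}), the
largest of the $F^j$ is the restriction of a subsheaf of $W$, so it has
slope $\leq\mu(W)$. Put $G_0:=F^0$ and $G_j:=F^j/F^{j-1}$. It is enough
to show that
$$
\mu(G_j)\geq\mu(F^0)-2\gamma\quad\mbox{whenever } G_j\neq 0.
\eqno{(\ref{gm.prop}.1)}
$$

The second fundamental forms $T\otimes G_j\to G_{j+1}$ make $T$ act on
$G:=\bigoplus G_j$. These operators commute, because the commutator of
two derivations is a derivation. So we have generically surjective maps
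$\Sym^jT\otimes F^0\to G_j$.

We claim that there is a subbundle $T'\subset T$ of corank $\leq r$ with
$T'T'G=0$. Work at the generic point of $C$. Choose $u\in G$ such that
the map $T\to G$, $\xi\mapsto\xi u$, has maximal rank, and let $T'$ be
its kernel. For any $v\in G$, the maps $\xi\mapsto\xi(u+zv)$ do not have
larger rank. Expanding to first order in $z$, as in \cite{Fla}, we get
$T'v\subset Tu$. Hence $T'T'v\subset T'Tu=TT'u=0$, as claimed.

Let $\ell,\ell'$ be general linear forms and $\tau:C'\to C$ the cyclic
cover given by a root of order $4rh$ of $\ell/\ell'$. Normalize degrees
on $C'$ so that $\tau^*$ preserves them. The reduced preimage $y$ of
$(\ell=0)$ has degree $h/(4rh)=2\gamma$. Consider
$$
\tilde T:=\tau^*T+(\tau^*T')(y)\ \subset\ (\tau^*T)(y).
$$
Let $\tilde Q$ be the last Harder--Narasimhan quotient of $\tilde T$ and
$q$ its rank. By Galois invariance, the image of $\tau^*T$ in $\tilde Q$
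is $\tau^*Q$ for a quotient bundle $Q$ of $T$. The map $T'\to Q$ has rank
$\geq q-r$ at every point, so
$$
\deg\tilde Q\geq\deg Q+2\gamma\max\{0,q-r\}.
$$
By (\ref{kernel.lem}), $\deg Q\geq-\gamma q$. If $q\geq 2r$, this gives
$\deg\tilde Q\geq 0$. If $q<2r$, then $\deg Q>-1$, hence $\deg Q\geq 0$
by (\ref{notation}.1). In both cases $\mu_{\min}(\tilde T)\geq 0$.

A product with two factors from $T'$ acts as zero. So the maps above
extend to generically surjective maps
$$
\Sym^j\tilde T\otimes\tau^*F^0\to(\tau^*G_j)(y),
$$
with only a simple pole along $y$, for every $j$. The source has
$\mu_{\min}\geq\mu(F^0)$, which proves (\ref{gm.prop}.1). \qed

\section{Barycenters}

We compare a moving subbundle with a filtration that does not move. The
tool is the Harder--Narasimhan filtration of a filtered vector space
\cite{FW}, used in the way the instability flag is used in \cite{RR}.

\begin{defn}\label{bary.defn}
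Let $V$ be a finite dimensional vector space over a field $L_0$, let
$L\supset L_0$ be a field and $F\subset V_L$ a subspace. For subspaces
$U\subset V$ put $\nu(U):=\dim(F\cap U_L)$. This function is
supermodular:
$$
\nu(U+U')+\nu(U\cap U')\geq\nu(U)+\nu(U').
$$
So $V$ has a Harder--Narasimhan filtration with $\nu$ as the degree, and
its slopes lie in $[0,1]$. Let $U_t$ and $U_{>t}$ be the steps made of
the factors of slope $\geq t$ and $>t$. We call $(U_t)$ the
{\it barycenter} of $F$. It has the following standard properties.
\begin{enumerate}
\item The subspace induced by $F$ on $(U_t/U_{>t})_L$ meets $Y_L$ in
dimension $\leq t\dim Y$ for every $Y\subset U_t/U_{>t}$, with equality
for $Y=U_t/U_{>t}$. In particular $\int_0^1\dim U_t\,dt=\dim F$.
\item If $t$ is not a slope, then $U_t$ is the unique subspace that
maximizes $\nu(U)-t\dim U$.
\end{enumerate}
For sheaves, the definition is applied to the generic fibers.
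\end{defn}

\begin{lem}\label{bary.lem}
Let $k'$ be admissible.
\begin{enumerate}
\item Let $W$ be a vector bundle on a smooth projective curve over $k'$.
Let $F\subset W_K$ be a subbundle defined over an extension $K$ of $k'$,
with barycenter $(U_t)$ in $W$. Then $\deg F\leq\int_0^1\deg U_t\,dt$.
\item Let $W$ be torsion free of rank $\leq r$ on $S_{k'}$ and $C$ the
generic curve of degree $b$ over $k'$. Let $F\subset W|_C$ be a subsheaf
whose barycenter in $W$ has only one slope $t$. Then
$\deg F\leq t\deg W+2\gamma\rank F$.
\end{enumerate}
\end{lem}

Proof. We start with (2). Let $W^1\subset W^2\subset\cdots$ be the usual
Harder--Narasimhan filtration of $W$, with slopes $\mu_1>\mu_2>\cdots$.
Let $s_j$ be the rank of $F\cap W^j|_C$. By (\ref{gm.prop}),
$$
\deg F\leq\sum_j(\mu_j+2\gamma)(s_j-s_{j-1}).
$$
We have $s_j\leq t\rank W^j$, with equality for the last $j$. Summation
by parts gives $\sum\mu_j(s_j-s_{j-1})\leq t\deg W$.

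For (1), the same argument applies to each $U_t/U_{>t}$, without the term
$2\gamma$. Adding up,
$\deg F\leq\sum_t t\deg(U_t/U_{>t})=\int_0^1\deg U_t\,dt$. \qed

\begin{say}[Curves with two components]\label{two.say}
Let $E$ be a semistable vector bundle of rank $r$ on $S$. For a sheaf $F$
on $S_{k'}$ or on a generic curve, put
$$
e(F):=\deg F-\mu(E)\rank F.
$$
By (\ref{notation}.1), $e(F)$ is a multiple of $1/r$, and
$$
\mbox{\it $e(F)-e(F')$ is an integer if $\rank F=\rank F'$,}
\eqno{(\ref{two.say}.1)}
$$
even when $F$ and $F'$ live on different spaces.

Let $\epsilon(m)\geq 0$ be the maximum of $e(F)$ over the subsheaves of
$E|_C$, where $C$ is a generic curve of degree $m$. It is attained at a
step of the Harder--Narasimhan filtration, so field extensions do not
change it. By (\ref{gm.prop}), $\epsilon(m)\leq 2\gamma r=\frac14$ for
$b\leq m<2b$.

Fix $a\geq b$ such that $\epsilon(a)\leq\frac14$. Let $C_0=(f_0=0)$ be a
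generic curve of degree $a$, with base field $k_0$. Let $C_1=(f_1=0)$ be
the generic curve of degree $b$ over $k_0$. We consider the nodal curve
$\Gamma:=C_0\cup C_1$ over $K:=k_0(f_1)$.

The scheme $p:=C_0\cap C_1$ is the generic fiber, over $R_b$, of the
total space of $T_b|_{C_0}$. So it is a single reduced point, and it lies
over the generic point $\eta$ of the $k_0$-curve $C_0$. As a divisor, $p$
has degree $bh$ on $C_0$ and degree $ah$ on $C_1$. For a subbundle
$F\subset E|_\Gamma$ we write $F_i:=F|_{C_i}$.
\end{say}

The next result says that most of the barycenter of $F_0$ behaves as if
it came from the surface.

\begin{prop}\label{key.prop}
Notation as in (\ref{two.say}). Let $F\subset E|_\Gamma$ be a subbundle
of rank $s$ with $e(F_0)\geq 0$ and $e(F_1)\geq 0$. Let $(U_t)$ be the
barycenter of $F_0$ in the bundle $E|_{C_0}$ over $k_0$. Then, for all
$t\in[0,1]$ outside a set of measure $\leq s/(2r)$, there is a saturated
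subsheaf $W_t\subset E_{k_0}$ such that
$$
\rank W_t=\rank U_t\quad\mbox{and}\quad e(W_t)=e(U_t).
$$
\end{prop}

Proof. Let $(W_t)$ be the barycenter of $F_1$ in $E_{k_0}$. Each $W_t$ is
a subbundle near $\eta$. Its fiber there defines a subbundle
$\bar W_t\subset E|_{C_0}$, and $e(\bar W_t)\geq e(W_t)$. Let $(P_t)$ be
the barycenter of the fiber $F_p\subset E_\eta\otimes K(p)$, and let
$\nu$ be the function that (\ref{bary.defn}) attaches to $F_p$.

Choose a basis of $E_\eta$ that splits both $(P_t)$ and $(\bar W_t)$. Let
$u_i$ and $w_i$ be the weights of the $i$th vector in these two
filtrations. Then $\sum u_i=\sum w_i=s$. Put
$$
\Delta:=\sum_{u_i\leq w_i}(w_i-u_i)=\tfrac12\sum_i|w_i-u_i|.
$$
If $P_t\neq\bar W_t$, then $t$ lies between some $u_i$ and $w_i$. So such
$t$ form a set of measure $\leq 2\Delta$. The main step is the inequality
$$
e(F_1)\leq\int_0^1e(W_t)\,dt-ah\Delta+2\gamma s.
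\eqno{(\ref{key.prop}.1)}
$$

To prove it, we modify the sheaves $G_t:=W_t/W_{>t}$ along $C_0$. The
fiber of $G_t$ at $\eta$ has the quotient
$$
Y_t:=\bar W_t\big/\bigl(\bar W_{>t}+(\bar W_t\cap P_{>t})\bigr),
$$
of dimension $m_t:=\#\{i: u_i\leq w_i=t\}$. The kernel $G'_t$ of
$G_t\to Y_t$ has degree $\deg G_t-ahm_t$.

Let $A_t\subset G_t|_{C_1}$ be the image of $F_1\cap W_t|_{C_1}$, so that
$\sum_t\deg A_t=\deg F_1$. Let $n_t$ be the dimension of the image of
$A_t$ in $Y_t\otimes K(p)$. Then $A_t\cap G'_t|_{C_1}$ has degree
$\deg A_t-ahn_t$, and its barycenter in $G'_t$ has the single slope $t$.
By (\ref{bary.lem}.2),
$$
\deg A_t-ahn_t\leq t(\deg G_t-ahm_t)+2\gamma\rank A_t.
$$
Sum over $t$ and note that $\sum_t tm_t=\sum_{u_i\leq w_i}w_i$. We get
(\ref{key.prop}.1), provided that
$$
\sum_t n_t\leq\sum_{u_i\leq w_i}u_i.
\eqno{(\ref{key.prop}.2)}
$$
The fiber of $F_1\cap W_t|_{C_1}$ at $p$ lies in $F_p\cap\bar W_t$. This
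and supermodularity give
\begin{align*}
n_t&\leq\nu(\bar W_t)-\nu\bigl(\bar W_{>t}+(\bar W_t\cap P_{>t})\bigr)\\
&\leq\bigl[\nu(\bar W_t)-\nu(\bar W_{>t})\bigr]
-\bigl[\nu(\bar W_t\cap P_t)-\nu(\bar W_{>t}\cap P_{>t})\bigr]\\
&\qquad+\bigl[\nu(\bar W_t\cap P_t)-\nu(\bar W_t\cap P_{>t})\bigr].
\end{align*}
Summed over $t$, the first two brackets both telescope to $s$, and they
cancel. Apply (\ref{bary.defn}.1) to the image of $\bar W_t\cap P_t$ in
$P_t/P_{>t}$. It shows that the third bracket is at most
$t\cdot\#\{i: t=u_i\leq w_i\}$. This proves (\ref{key.prop}.2), and with
it (\ref{key.prop}.1).

Let $I\subset[0,1]$ be the set of $t$ such that $e(W_t)\leq-\frac12$ or
$P_t\neq\bar W_t$. Since $E$ is semistable, $e(W_t)\leq 0$ for all $t$.
Since $e(F_1)\geq 0$, it follows from (\ref{key.prop}.1) that $I$ has
measure $\leq 4\gamma s=s/(2r)$.

Take $t\notin I$ that is not a slope of $(U_t)$ or of $(P_t)$. By
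(\ref{two.say}.1), $e(\bar W_t)-e(W_t)$ is a nonnegative integer. It is
less than $\frac14+\frac12$, so it is zero. It remains to show that
$U_t=\bar W_t$.

Let $\nu_0$ be the function attached to the generic fiber of $F_0$. By
semicontinuity, $\nu_0\leq\nu$. Suppose that
$\nu_0(\bar W_t)<\nu(\bar W_t)$. Then $F_0+\bar W_t$ is not saturated at
$p$, so its saturation $J$ satisfies
$$
e(F_0\cap\bar W_t)+e(J)\geq e(F_0)+e(\bar W_t)+bh>\tfrac12.
$$
This contradicts $\epsilon(a)\leq\frac14$. Hence
$\nu_0(\bar W_t)=\nu(\bar W_t)$. Now $\bar W_t=P_t$ maximizes
$\nu-t\dim$, so it also maximizes $\nu_0-t\dim$. By (\ref{bary.defn}.2),
$U_t=\bar W_t$. \qed

\section{Stability of restrictions}

We keep the notation of (\ref{two.say}). We show in turn that $E$ becomes
semistable, simple and stable on generic curves.

\begin{lem}\label{limit.lem}
Assume that $a\geq b$ and $\epsilon(a)\leq\frac14$. Let $C$ be the
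generic curve of degree $a+b$ over $k$ and $F'\subset E|_C$ a subbundle
with $e(F')\geq 0$. Then, for a suitable $k_0$, there is a subbundle
$F\subset E|_\Gamma$ of the same rank with $e(F_0)=e(F_1)=e(F')$.
\end{lem}

Proof. Take a further generic form $g$ of degree $a+b$ and put
$k_0:=k(f_0,g)$. Consider the family of curves $f_0f_1+zg=0$ over
$K[z]_{(z)}$. Its generic fiber is a base change of $C$, and its special
fiber is $\Gamma$. The flat limit of $F'$ is a subsheaf
$F\subset E|_\Gamma$ with $\chi(F)=\chi(F')$. It has rank $s:=\rank F'$
on both components, since the total space is regular at their generic
points.

Let $F_i\subset E|_{C_i}$ be the subbundle with the same generic fiber as
$F$, and write $\dim(F_{0,p}+F_{1,p})=s+\kappa$. The sheaf $F$ lies in
the kernel of the difference map $F_0\oplus F_1\to F_{0,p}+F_{1,p}$. So
Riemann--Roch gives
$$
(a+b)\,e(F')\leq a\,e(F_0)+b\,e(F_1)-abh\kappa.
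$$
By (\ref{two.say}.1) the numbers $e(F_i)-e(F')$ are integers. They are at
most $\frac14$, hence at most $0$. The inequality now forces
$e(F_i)=e(F')$ and $\kappa=0$. Thus $F_0$ and $F_1$ glue to the required
subbundle. \qed

\begin{prop}\label{ss.prop}
The bundle $E$ is semistable on the generic curve of degree $m$ for every
$m\geq\lambda b$.
\end{prop}

Proof. Assume that $a\geq b$ and $\epsilon(a)\leq\frac14$. By
(\ref{limit.lem}) there is a subbundle $F\subset E|_\Gamma$ with
$e(F_0)=e(F_1)=\epsilon(a+b)$. Let $(U_t)$ be the barycenter of $F_0$. We
always have $e(U_t)\leq\epsilon(a)$. By (\ref{key.prop}), $e(U_t)\leq 0$
outside a set of measure $\leq\frac12$. So (\ref{bary.lem}.1) gives
$$
\epsilon(a+b)=e(F_0)\leq\int_0^1e(U_t)\,dt\leq\tfrac12\,\epsilon(a).
$$
By induction, $\epsilon(m)\leq 2^{-1-\lfloor m/b\rfloor}$ for all
$m\geq b$. If $m\geq\lambda b$, then $\epsilon(m)<1/r$, and so
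$\epsilon(m)=0$. \qed
\medskip

For the rest of the section, $E$ is stable on $S$.

\begin{lem}\label{span.lem}
Let $a\geq\lambda b$, and let $F\subset E|_\Gamma$ be a nonzero subbundle
with $e(F_0)=e(F_1)=0$. Then $F_0$ lies in no proper subbundle of
$E|_{C_0}$ that is defined over $k_0$.
\end{lem}

Proof. Let $s=\rank F$ and let $(U_t)$ be the barycenter of $F_0$. By
(\ref{ss.prop}) we have $e(U_t)\leq 0$, and by (\ref{bary.lem}.1)
equality holds for almost all $t$. Since $E$ is stable, (\ref{key.prop})
shows that $U_t$ has rank $0$ or $r$ outside a set of measure
$\leq s/(2r)$. That set contributes at most $s/2$ to
$\int_0^1\rank U_t\,dt=s$. So $U_t=E|_{C_0}$ for all small $t>0$. By
(\ref{bary.defn}.2), no proper subbundle over $k_0$ can then contain
$F_0$. \qed

\begin{prop}\label{simple.prop}
The bundle $E$ is simple on the generic curve of degree $m$ for every
$m\geq 5\lambda b$.
\end{prop}

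Proof. Let $\beta(m)$ be the dimension of $\End(E|_C)$ for a generic
curve $C$ of degree $m$. For $a\geq\lambda b$, semistability gives
$\beta(a)\leq r^2\leq 2^{2\lambda}$. So it is enough to prove that
$$
\beta(a+2b)\leq\max\{1,\beta(a)/2\}\quad\mbox{for } a\geq\lambda b.
$$
Let $C_2=(f_2=0)$ be the generic curve of degree $b$ over $K$, and put
$K':=K(f_2)$. Consider the algebras
$$
B:=\End(E|_{C_0}),\qquad B_1:=\End(E|_\Gamma),\qquad
B_2:=\End(E|_{\Gamma\cup C_2})
$$
over $k_0$, $K$ and $K'$. By (\ref{gm.prop}) for $E$ and $E^*$, the
bundle $E\otimes E^*$ has $\mu_{\max}\leq 4\gamma<ah$ on $C_1$ and $C_2$.
So an endomorphism is determined by its restriction to $C_0$, and
$B_2\subset(B_1)_{K'}\subset B_{K'}$. By semicontinuity,
$\beta(a+2b)\leq\dim B_2$.

Suppose first that $B$ has a nonzero element $\phi$ that is not
invertible. One of the subspaces $\phi B$ and $\{\sigma:\phi\sigma=0\}$
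has dimension $\geq\beta(a)/2$. Call it $J$. The images of all elements
of $J$ lie in one proper subbundle defined over $k_0$. We claim that
$B_1\cap J_K=0$, which gives $\dim B_1\leq\beta(a)/2$.

Let $0\neq\sigma\in B_1$. On $C_0$, semistability shows that $\sigma$ has
constant rank and that its image has $e=0$. On $C_1$, let $N$ be its
kernel and $F_1$ the saturation of its image. Then $e(N)+e(F_1)$ is the
degree of the torsion of the cokernel. This is an integer and it is at
most $2\epsilon(b)\leq\frac12$, so it vanishes. Thus $\sigma$ has
constant rank on $\Gamma$, and its image is a subbundle $F$ with
$e(F_0)=0$ and $|e(F_1)|\leq\frac14$. By (\ref{two.say}.1), $e(F_1)=0$.
Now (\ref{span.lem}) shows that $\sigma\notin J_K$.

Suppose next that $B$ is a division algebra. Then so is $B_{K'}$, because
$K'/k_0$ is purely transcendental. Hence $\dim B_2$ divides $\beta(a)$,
and we may assume that $B_2=B_{K'}$. Every $\sigma\in B$ then extends to
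$\Gamma\cup C_2$. By uniqueness, the extension $\sigma_i$ to $C_i$ is
defined over $k_0(f_i)$, for $i=1,2$.

The maps $\sigma_1,\sigma_2$ agree at $C_1\cap C_2$, which is the generic
point of $Z\times_SZ$ in the notation of (\ref{sff}). In its residue
field, the function fields of the two factors intersect in $k_0(S)$. So
$\sigma_1$ is the pull-back of a rational endomorphism of $E_{k_0}$. This
has no poles, since $C_1\to S_{k_0}$ is flat and its image contains all
points of codimension one. As $E$ is stable, $\sigma_1$ is a scalar.
Evaluating at $p$, we see that $\sigma$ is a scalar. Thus
$\dim B_2=\beta(a)=1$. \qed

\begin{prop}\label{stable.prop}
The bundle $E$ is stable on the generic curve of degree $m$ for every
$m\geq 6\lambda b$.
\end{prop}

Proof. Let $C=(f=0)$ be the generic curve of degree $m\geq 5\lambda b$
over $k$. Consider the nonzero subbundles of $E|_C$ and of $E^*|_C$ that
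are defined over $k(f)$ and have the slope of the ambient bundle. Let
$\rho(m)$ be their least rank. If $\rho(m)=r$, then $E|_C$ equals its
geometric socle, which is Galois invariant. So it is geometrically
polystable, hence stable by (\ref{simple.prop}). It is therefore enough
to prove that
$$
\rho(a+b)\geq\min\{r,2\rho(a)\}\quad\mbox{for } a\geq 5\lambda b.
$$

Assume that $\rho(a+b)<r$. After replacing $E$ by $E^*$ if necessary,
(\ref{limit.lem}) gives a subbundle $F\subset E|_\Gamma$ of rank
$\rho(a+b)$ with $e(F_0)=e(F_1)=0$.

We work in the abelian category of semistable bundles of slope $\mu(E)$
on $C_0$ over $k_0$, and write $E_0:=E|_{C_0}$. A subobject over a purely
transcendental extension can be specialized at a general rational point.
Hence irreducible objects stay irreducible over $K$, and $E_0$ is not
irreducible. For the same reason, nonzero subobjects and quotients of
$E_0$ have rank $\geq\rho(a)$.

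Call an irreducible object {\it top} if it is a quotient of $E_0$. Since
$E_0$ has only scalar endomorphisms, none of its irreducible subobjects
is top. So $F_0$ has a Jordan--H\"older factor that is a subobject of
$E_0$ and is not top.

Let $U\subsetneq E_0$ be the largest subobject with no top factor. Every
irreducible subobject of $E_0/U$ is top, and this remains true over $K$.
By (\ref{span.lem}) the map $F_0\to(E_0/U)_K$ is nonzero, so $F_0$ also
has a top factor. These two factors give $\rank F_0\geq 2\rho(a)$. \qed

\section{Holonomy groups}

We return to varieties over $\CC$ and to the usual degrees.

\begin{say}[Invariant tensors]\label{tensor.say}
Let $E$ be stable on $X$. By a {\it tensor bundle} we mean a bundle
$V=E^{\otimes i}\otimes(E^*)^{\otimes j}$ of degree $0$. Let $C$ be a
smooth CI curve through $x$ on which $E$ is stable. By \cite{NS}, $V|_C$
is polystable and $H^0(C,V)$ is the space of $M_x(E,C)$-invariants in
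$V_x$. Take $C$ very general of high degree and use \cite[Thm.20]{BK} and
the Enriques--Severi lemma. We see that $H^0(X,V)$ is the space of
$H_x(E)$-invariants in $V_x$.

If $\det E|_C$ is not torsion, then $M_x(E,C)$ contains the scalars
\cite[Lem.14]{BK}. So invariant tensors occur only in degree $0$. A
reductive subgroup of $GL(E_x)$ is the stabilizer of its invariant
tensors \cite[Prop.3.1]{Del}. Since $M_x(E,C)\subset H_x(E)$, we obtain
the following criterion.
\begin{enumerate}
\item $M_x(E,C)=H_x(E)$ iff $h^0(C,V)\leq h^0(X,V)$ for every tensor
bundle $V$.
\end{enumerate}
For each $V$ this is an open condition on $C$. On a surface it also
passes to larger curves.
\begin{enumerate}\setcounter{enumi}{1}
\item Let $C\neq C'$ be smooth CI curves on a surface, with $E|_{C'}$
semistable. Then $h^0(C+C',V)\leq h^0(C,V)$.
\end{enumerate}
Indeed, $V(-C)|_{C'}$ is semistable of negative degree, so it has no
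sections.
\end{say}

In (\ref{conic.lem})--(\ref{conic.prop}), $S$ is any smooth complex
projective surface with a finite morphism $\pi:S\to\PP^2$. The bundle
$T_2$ and the universal curve $Z$ of (\ref{sff}) refer to this morphism.

\begin{lem}\label{conic.lem}
Let $A$ be a vector bundle on $S$ that has no sections on the preimage of
a general line. Then $\Hom(T_2|_C,A|_C)=0$ for the preimage $C$ of a
general conic.
\end{lem}

Proof. By semicontinuity it is enough to treat $C=C_1\cup C_2$, where
$C_i=(\ell_i=0)$ for general linear forms $\ell_1,\ell_2$. Let
$\theta:T_2|_C\to A|_C$ be a map. The multiples of $\ell_i$ form a
trivial subbundle of $T_2|_{C_i}$, so $\theta$ kills them. Along
$C_1\cap C_2$ these two subbundles span $T_2$. Thus $\theta$ vanishes on
$C_1\cap C_2$, and it gives maps $T_2(1)|_{C_i}\to A|_{C_i}$. The
syzygies among the quadratic monomials are generated by linear ones, so
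$T_2(1)$ is globally generated. Hence both maps are zero. \qed

\begin{lem}\label{line.lem}
Let $L$ be a line bundle on $S$ that is trivial on the preimage of a
general conic. Then $L\cong\OO_S$.
\end{lem}

Proof. Write $\pi_*\OO_S=\OO\oplus N$. The preimage of a general line is
smooth and connected, so $N$ has no sections on a general line. On a
general conic $Q$ we have $(\pi_*L)|_Q\cong\OO_Q\oplus N|_Q$, and the
first summand is the span of the global sections. Its second fundamental
form lies in $\Hom(T_2|_Q,N|_Q)$. This group is zero by
(\ref{conic.lem}), applied to $\PP^2$ itself.

By (\ref{sff}), $\pi_*L$ has a saturated subsheaf of rank $1$ and degree
$0$, which must be $\OO_{\PP^2}$. So $L$ has a nonzero section. Since $L$
has degree $0$, it is trivial. \qed

\begin{prop}\label{conic.prop}
Let $E$ be a vector bundle on $S$ that is stable on the preimage of a
general line. Let $C$ be the preimage of a very general conic. Then
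$E|_C$ is stable and $M_x(E,C)=H_x(E)$ for every $x\in C$.
\end{prop}

Proof. The hypothesis implies that $E$ is stable on $S$. A bundle that is
stable on each component of a nodal curve is stable on nearby smooth
curves. Indeed, a destabilizing subbundle would specialize to one on some
component, by the Riemann--Roch computation in (\ref{limit.lem}); see
also \cite[Prop.9]{BK2}. So $E|_C$ is stable. Put $G:=M_x(E,C)$. We first
show that $G$ is normal in $H_x(E)$.

Fix a tensor bundle $V$. Over a dense open set of conics $f$, the
sections of $V$ on the curves $C_f$ span a subbundle $F$ of the pull-back
of $V$ to $Z$. Its fiber $F_{(y,f)}$ is the space of invariants of the
reductive group $M_y(E,C_f)\subset GL(E_y)$.

Reductive subgroups of a general linear group fall into countably many
conjugacy classes. For each class, consider the points $(y,f)$ where
$F_{(y,f)}$ is the space of invariants of some group in that class. They
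form a constructible set, so one of these sets contains a dense open
subset of $Z$. Thus, for general $y$, the map $f\mapsto F_{(y,f)}$
generically takes values in one $GL(E_y)$-orbit of the Grassmannian of
$V_y$. Its derivative is the second fundamental form $\theta$ of $F$.

Let $A$ be the bundle of trace free endomorphisms of $E$. We have shown
that, at a general point, $\theta$ maps $T_2$ into the image of
$$
A\to F^*\otimes(V/F).
$$
On a general $C_f$ this is a map between polystable bundles of degree
$0$. So its image is a subbundle, isomorphic to a direct summand of
$A|_{C_f}$. Stable bundles are simple, so (\ref{conic.lem}) applies to
$A$ and gives $\theta=0$. By (\ref{sff}), $F|_C$ is the restriction of a
saturated subsheaf $V'\subset V$ of degree $0$.

Choose a CI curve $C'$ through $x$ with $M_x(E,C')=H_x(E)$. Then
$V'|_{C'}$ is a subsheaf of degree $0$ of $V|_{C'}$, hence a direct
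summand. So the space $V'_x$ of $G$-invariants is preserved by $H_x(E)$.
This holds for every $V$, and $G$ is the stabilizer of its invariant
tensors. Hence $G$ is normal in $H_x(E)$.

Let ${\mathfrak g}\subset{\mathfrak h}$ be the Lie algebras of $G$ and
$H_x(E)$. Write ${\mathfrak h}={\mathfrak g}\oplus{\mathfrak m}$ as a
$G$-module. By normality, $G$ acts trivially on ${\mathfrak m}$. Since
$G$ acts irreducibly on $E_x$, the space ${\mathfrak m}$ consists of
scalars.

If ${\mathfrak m}\neq 0$, then $H_x(E)$ contains the scalars and $G$ does
not. In that case $\det E|_C$ is torsion, as recalled in
(\ref{tensor.say}). Since $C$ is very general, (\ref{line.lem}) shows
that a power of $\det E$ is trivial. Its section is fixed by $H_x(E)$,
which is impossible for a group that contains the scalars. So
${\mathfrak g}={\mathfrak h}$.

Finally, $G$ meets every component of $H_x(E)$. Indeed, the group of
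components is a quotient of $\pi_1(S)$ by \cite[Lem.40]{BK}, and
$\pi_1(C)\to\pi_1(S)$ is onto; see \cite[(11.1)]{BK2}. \qed

\begin{say}[Proof of (\ref{double.thm})]
A general net in $|H|$ gives a finite morphism $S\to\PP^2$ to which
(\ref{conic.prop}) applies. As at the start of that proof, $E$ is stable
on a general member of $|mH|$ for every $m\geq 1$. Let $C$ be the
preimage of a very general conic and let $C'\in|(m-2)H|$ be general, or
empty if $m=2$. By (\ref{conic.prop}) and (\ref{tensor.say}),
$h^0(C+C',V)\leq h^0(S,V)$ for every tensor bundle $V$. Now use
semicontinuity and (\ref{tensor.say}.1). \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]
We use the notation of (\ref{notation}) and put $m:=6\lambda b$. The
hypothesis says that $a_i\geq 3m$. Let $Y_i\subset X$ be cut out by
generic forms in $R_{a_1},\dots,R_{a_i}$, with $Y_0=X$. Fix a tensor
bundle $V$. We show by induction on $i\leq n-1$ that $E|_{Y_i}$ is stable
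and that $h^0(Y_i,V)\leq h^0(X,V)$.

A stable bundle stays stable on every smooth divisor of sufficiently high
degree \cite[Thm.5.2]{Lan}. Using this and the Enriques--Severi lemma,
cut $Y_{i-1}$ by generic forms of very high degree down to a surface $S$
such that $E|_S$ is stable and $h^0(S,V)=h^0(Y_{i-1},V)$. This surface is
of the kind fixed in (\ref{notation}). By (\ref{stable.prop}), $E$ is
stable on its generic curves of all degrees $\geq m$.

The algebraic closure of $k$ is isomorphic to $\CC$, so we may regard $S$
as a complex surface. Apply (\ref{conic.prop}) to a general net in $R_m$.
We get a curve on $S$, defined by a form in $R_{2m}$, on which $V$ has
only $h^0(S,V)$ independent sections. Add a general curve of degree
$a_i-2m\geq m$. By (\ref{tensor.say}.2) and semicontinuity, the generic
curve $C\subset S$ of degree $a_i$ satisfies $h^0(C,V)\leq h^0(S,V)$.

The curve $C$ is also a generic CI curve in $Y_i$. Since $E|_C$ is
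stable, so is $E|_{Y_i}$. Moreover
$$
h^0(Y_i,V)\leq h^0(C,V)\leq h^0(S,V)=h^0(Y_{i-1},V),
$$
which completes the induction.

Take $i=n-1$. Both conclusions are open conditions, so they hold for a
general CI curve cut out by the complete linear systems $|a_iH|$. This
proves (\ref{main.thm}.1). There are only countably many tensor bundles,
so (\ref{main.thm}.2) follows from (\ref{tensor.say}.1). \qed
\end{say}

\section{Examples}

\begin{say}[Proof of (\ref{lower.prop})]
Let $\Lambda\subset\PP^n$ be a hyperplane and $U:=H^0(\Lambda,\OO(a))$.
Consider the elementary transformation
$$
E:=\ker\bigl(U\otimes\OO_{\PP^n}\to\OO_\Lambda(a)\bigr).
$$
It is a vector bundle of degree $-1$ and of rank
$r=\binom{a+n-1}{n-1}\leq(a+1)^{n-1}$.

Let $F\subset E$ be a subsheaf of rank $s$ with $0<s<r$. Then
$\deg F\leq 0$. If $\deg F=0$, then $F$ agrees in codimension one with
$U'\otimes\OO$ for a subspace $U'\subset U$. This is impossible, because
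$U'$ does not map to zero in $\OO_\Lambda(a)$. So
$\mu(F)\leq-1/s<-1/r$, and $E$ is stable.

Let $C$ be a general CI curve with some $a_i\leq a$. Then $E|_C$ is the
kernel of $U\otimes\OO_C\to\OO_{C\cap\Lambda}(a)$, and some nonzero
element of $U$ vanishes on $C\cap\Lambda$. Thus $E|_C$ has a nonzero
section. Since its degree is negative, it is not semistable. \qed
\end{say}

\begin{exmp}\label{point.exmp}
Let $u,v$ be affine coordinates centered at $x\in\PP^2$ and let $N\geq 2$.
The Serre construction for the ideal $I=(u^N,v^N)$ gives a vector bundle
$$
0\to\OO(-1)\to E\to I(1)\to 0.
$$
It has rank $2$, trivial determinant and no sections, so it is stable.
Let $C$ be a smooth curve of degree $a\leq N$ through $x$. The saturation
of $\OO_C(-1)$ in $E|_C$ has degree $\geq N-a\geq 0$, so $E|_C$ is not
stable.
\end{exmp}

\begin{exmp}\label{cubic.exmp}
Let $E$ be the tangent bundle of $\PP^2$ and $H$ the class of a cubic. On
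a smooth cubic $C$, every quotient line bundle of $E(-1)$ is globally
generated and nontrivial, so it has degree $\geq 2>3/2$. Thus $E|_C$ is
stable. Since $C$ has genus one, $M_x(E,C)$ is abelian modulo scalars,
whereas $H_x(E)=GL(E_x)$ by \cite[Prop.11]{BK}. So the bound $m\geq 2$ in
(\ref{double.thm}) is the best possible.
\end{exmp}

\end{document}
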